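# A short proof of the stochastic maximum principle for SPDEs with delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guatteri, Masiero and Orrieri proved a maximum principle for stochastic evolution equations whose drift, running cost and final cost depend on the past through arbitrary finite measures. We give a short proof. When the perturbation of the drift is taken as the unknown, a single contraction estimate yields the perturbed state, its derivative and the adjoint process $p$. An orthogonal projection then yields the second adjoint process $q$. The proof uses no Itô formula, no existence theorem for backward equations, and no approximation of the measures or the generator.

## 1. Known results and what is new

The theorem is that of Guatteri, Masiero and Orrieri [1, Section 5]. All references to [1] are to its arXiv version of March 2016. The theorem allows any $C_0$-semigroup, cylindrical additive noise, signed delay measures, and coefficients that are only Gâteaux differentiable.

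Its adjoint equation is an anticipated backward equation, in the sense of Peng and Yang [9], forced by a measure $\mu_h$ that may be singular. The equation therefore has no Itô differential. The proof in [1] has five stages:

1. Prove continuity of the state in the control, solve the first variation equation, and estimate the remainder.
2. Solve the adjoint equation for $\mu_h=\delta_T$ by a backward fixed point, using the theory of [8].
3. Approximate $\mu_h$ by absolutely continuous measures.
4. Prove convergence of the approximate adjoint processes by regularizing a two-parameter martingale kernel.
5. Regularize with the resolvent of the generator, apply Itô's formula, and remove both approximations.

Later work has enlarged the class of systems.

- Guatteri and Masiero [2] treat controlled noise and delayed controls in finite dimensions. They keep the backward fixed point and the approximation of measures.
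- Liu, Song and Wang [3] treat path-dependent coercive equations in a Gelfand triple. They use an Itô formula with a finite-variation term, and solve the adjoint equation by a priori estimates, continuation and approximation. Their setting does not include arbitrary $C_0$-semigroups.
- Arguments based on Itô's formula are also used for infinite delay in [4] and for finite-variation drivers in [5].
- The preprint [6] adds jumps. I have seen only excerpts of it, so the comparison here does not cover its proof.

**What is new** is the proof. One forward contraction on a Hilbert space replaces stages 1 and 2. Fubini's theorem and one short lemma, which treats all finite measures alike, replace stages 3–5. Besides elementary analysis, the proof needs only the Itô isometry and the martingale representation theorem. It uses no result of [1].

Defining adjoint processes by duality is an established idea. It goes back to Bismut [10]. It underlies the Lagrange multiplier viewpoint of Backhoff and Silva [11] and the transposition method of Lü and Zhang [12]; see also [13]. Hu and Peng [7] used a functional-analytic method for finite-dimensional systems with memory. Our lemma extends the basic linear result of [8] from Lebesgue measure to any finite measure. Here duality produces the full mild solution of the anticipated equation, together with its uniqueness.

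**Two corrections.** The statement printed in [1] needs two repairs. The time shift in the running-cost term of the adjoint equation must be corrected. Also, a moment bound that [1] asserts and uses does not follow from its hypotheses, so we state it explicitly. Section 4 shows that the theorem is false if either repair is omitted.

## 2. The theorem

Let $H,K,U$ be real separable Hilbert spaces, let $U_c\subset U$ be nonempty and convex, and let $T,d>0$. Let $W$ be a cylindrical Wiener process in $K$ with augmented natural filtration $(\mathcal F_t)$. Write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$. Processes of the form $t\mapsto\mathbb E_ta(t)$ are always taken in a progressive version, the optional projection.

Let $\mathbb H$ and $\mathbb Q$ be the Hilbert spaces of progressive processes that are square integrable on $\Omega\times[0,T]$, with values in $H$ and in the Hilbert–Schmidt operators $\mathcal L_2(K,H)$ respectively. Both inner products are written $(\cdot,\cdot)$.

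A control is *admissible* if it is progressive, $U_c$-valued and square integrable on $\Omega\times[0,T]$. For a path $X$, put $X_t(\theta)=X(t+\theta)$ for $\theta\in[-d,0]$. For $x\in C([-d,0];H)$, put
$$
F(t,x,u)=\int f(t,x(\theta),u)\,\mu_f(d\theta),\qquad
L(t,x,u)=\int l(t,x(\theta),u)\,\mu_l(d\theta).
$$
The *state* of a control $u$ is the continuous adapted process $X$ that equals a given $x_0\in C([-d,0];H)$ on $[-d,0]$ and satisfies
$$
X(t)=S(t)x_0(0)+\int_0^tS(t-s)F(s,X_s,u(s))\,ds+\int_0^tS(t-s)g(s)\,dW(s)\tag{1}
$$
on $[0,T]$. The cost to be minimized and the Hamiltonian are
$$
J(u)=\mathbb E\int_0^TL(t,X_t,u(t))\,dt+\mathbb E\int h(X(s))\,\mu_h(ds),
$$
$$
\mathcal H(t,x,u,p)=\langle F(t,x,u),p\rangle+L(t,x,u).
$$

The assumptions are those of [1, Hypothesis 1], with $m=\max(1,j,k)$ in the notation used there.

**(A1)** $\mu_f,\mu_l$ are finite signed Borel measures on $[-d,0]$, and $\mu_h$ is one on $[T-d,T]$.

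**(A2)** $S$ is a $C_0$-semigroup on $H$. The map $g:[0,T]\to\mathcal L(K,H)$ is strongly measurable, and $\|S(s)g(t)\|_{\mathcal L_2}\le Cs^{-\gamma}$ for $s>0$, where $0\le\gamma<1/2$.

**(A3)** The maps $f:[0,T]\times H\times U_c\to H$, $l:[0,T]\times H\times U_c\to\mathbb R$ and $h:H\to\mathbb R$ are continuous. They are Gâteaux differentiable in $x$ and $u$, and the derivatives are jointly strongly continuous. For some $m\ge1$,
$$
\|D_xf\|+\|D_uf\|\le C,\qquad |D_xl|+|D_ul|\le C(1+|x|^m+|u|),\qquad |Dh|\le C(1+|x|^m).
$$

By Gronwall's lemma, a control determines its state uniquely. Let $(\bar X,\bar u)$ be an optimal pair such that
$$
R:=1+\sup_{-d\le t\le T}|\bar X(t)|^m\in L^2(\Omega).\tag{M}
$$
This is the moment bound used in [1]. It is automatic if $m=1$, if $U_c$ is bounded, or if $f(t,0,u)$ is bounded (Section 4). It makes $J(\bar u)$ finite, because (A3) gives $|l|+|h|\le C(1+|x|^{m+1}+|u|^2)$.

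Write $f_x(t,\theta)=D_xf(t,\bar X(t+\theta),\bar u(t))$, and define $f_u,l_x,l_u$ in the same way. For $p\in\mathbb H$, set
$$
a_p(s)=\mathbb E_s\Big[\int_{\Theta_s}f_x(s-\theta,\theta)^*p(s-\theta)\,\mu_f(d\theta)+\int_{\Theta_s}l_x(s-\theta,\theta)\,\mu_l(d\theta)\Big],\tag{2}
$$
where $\Theta_s=\{\theta\in[-d,0]:s-\theta\le T\}$. The integrands are weakly measurable, hence measurable by separability. We have
$$
|l_x(t,\theta)|+|l_u(t,\theta)|\le C(R+|\bar u(t)|),\qquad |Dh(\bar X(s))|\le CR.\tag{3}
$$
By Cauchy–Schwarz and Fubini, $p\mapsto a_p$ is therefore a well-defined map from $\mathbb H$ to $\mathbb H$.

**Theorem.** *Assume (A1)–(A3), and let $(\bar X,\bar u)$ be an optimal pair satisfying (M). There is a unique $(p,q)\in\mathbb H\times\mathbb Q$, extended by zero to $(T,T+d]$, such that for every $t\in[0,T]$, almost surely,*
$$
\begin{aligned}
p(t)={}&\int_{[t\vee(T-d),\,T]}S(s-t)^*Dh(\bar X(s))\,\mu_h(ds)+\int_t^TS(s-t)^*a_p(s)\,ds\\
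&-\int_t^TS(s-t)^*q(s)\,dW(s).
\end{aligned}\tag{4}
$$
*Moreover, $\mathbb P\otimes dt$-almost everywhere,*
$$
\big\langle D_u\mathcal H(t,\bar X_t,\bar u(t),p(t)),\,w-\bar u(t)\big\rangle\ge0\qquad\text{for all }w\in U_c.\tag{5}
$$

## 3. Proof

We use one identity from calculus. Let $\varphi$ be $f$, $l$ or $h$, with $t$ suppressed. If $u,u+v\in U_c$ and $0<\rho\le1$, then
$$
\frac{\varphi(x+\rho y,u+\rho v)-\varphi(x,u)}{\rho}
=\int_0^1\big[D_x\varphi(x+\lambda\rho y,u+\rho v)y+D_u\varphi(x,u+\lambda\rho v)v\big]\,d\lambda.\tag{6}
$$
The derivatives are locally bounded and strongly continuous. Hence (6) tends to $D_x\varphi(x,u)y_0+D_u\varphi(x,u)v$ as $\rho\downarrow0$ and $y\to y_0$.

### Step 1. One contraction

For $\psi\in\mathbb H$, put $V\psi(t)=\int_0^tS(t-s)\psi(s)\,ds$ on $[0,T]$, and $V\psi=0$ on $[-d,0]$. This process is continuous and adapted, and
$$
\sup_{s\le t}|V\psi(s)|\le C\int_0^t|\psi(s)|\,ds.\tag{7}
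$$

Fix a progressive process $v$ with $|v|\le1$ and $\bar u+v\in U_c$. For $0<\rho\le1$ the control $\bar u+\rho v$ is admissible. Define
$$
\Phi_\rho(\psi)(t)=\frac{F\big(t,\bar X_t+\rho(V\psi)_t,\bar u(t)+\rho v(t)\big)-F\big(t,\bar X_t,\bar u(t)\big)}{\rho}.
$$
By (1), if $\psi=\Phi_\rho(\psi)$, then $\bar X+\rho V\psi$ is the state of $\bar u+\rho v$. For $\rho=0$, define $\Phi_0(\psi)=B\psi+b$, where
$$
B\psi(t)=\int f_x(t,\theta)\,V\psi(t+\theta)\,\mu_f(d\theta),\qquad b(t)=\int f_u(t,\theta)v(t)\,\mu_f(d\theta).
$$

The derivatives of $f$ are bounded. So by (7) there is a constant $c>0$ such that, for all $\rho\in[0,1]$,
$$
|\Phi_\rho(0)(t)|\le c,\qquad |\Phi_\rho(\psi)(t)-\Phi_\rho(\psi')(t)|\le c\int_0^t|\psi(s)-\psi'(s)|\,ds.\tag{8}
$$
Give $\mathbb H$ the equivalent norm $\|\psi\|_*=\|e^{-2ct}\psi\|_{\mathbb H}$. After multiplication by $e^{-2ct}$, the last expression in (8) is the convolution of $e^{-2ct}|\psi-\psi'|$ with the kernel $ce^{-2ct}$. This kernel has integral $1/2$ over $[0,\infty)$. By Young's inequality, every $\Phi_\rho$ is a $\frac12$-contraction for $\|\cdot\|_*$. In particular, $I-B$ has a bounded inverse on $\mathbb H$.

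Let $\psi_\rho$ be the fixed point of $\Phi_\rho$. By (8) and Gronwall's lemma, $|\psi_\rho|\le ce^{cT}$ almost everywhere. The contraction property gives
$$
\|\psi_\rho-\psi_0\|_*\le2\,\|\Phi_\rho(\psi_0)-\Phi_0(\psi_0)\|_*,
$$
and the right side tends to $0$ as $\rho\downarrow0$, by (6) and bounded convergence.

By (7), the processes $V\psi_\rho$ are thus bounded by a single constant. Along some sequence $\rho_n\downarrow0$, they converge to $V\psi_0$ uniformly in time, almost surely.

### Step 2. The process $p$ and the inequality (5)

By (3) and (7), the formula
$$
\Lambda(\psi)=\mathbb E\int_0^T\!\!\int\langle l_x(t,\theta),V\psi(t+\theta)\rangle\,\mu_l(d\theta)\,dt+\mathbb E\int\langle Dh(\bar X(s)),V\psi(s)\rangle\,\mu_h(ds)
$$
defines a bounded linear functional on $\mathbb H$. **Define $p\in\mathbb H$ as the Riesz representative of $\Lambda\circ(I-B)^{-1}$.** Equivalently, $p$ is the unique solution of
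$$
(p,\psi)=(p,B\psi)+\Lambda(\psi)\qquad\text{for all }\psi\in\mathbb H.\tag{9}
$$
Neither $B$ nor $\Lambda$ depends on $v$, so $p$ does not either.

Apply (6) to $l$ and $h$ along the state $\bar X+\rho_nV\psi_{\rho_n}$. Since $v$ and $V\psi_{\rho_n}$ are uniformly bounded, the difference quotients are dominated by $C(R+|\bar u(t)|)$ and $CR$ respectively. Optimality and dominated convergence give
$$
0\le\lim_{n\to\infty}\frac{J(\bar u+\rho_nv)-J(\bar u)}{\rho_n}
=\Lambda(\psi_0)+\mathbb E\int_0^T\!\!\int\langle l_u(t,\theta),v(t)\rangle\,\mu_l(d\theta)\,dt.
$$
Since $\psi_0=(I-B)^{-1}b$, we have $\Lambda(\psi_0)=(p,b)$. The inequality therefore reads
$$
\mathbb E\int_0^T\langle\mathcal H_u(t),v(t)\rangle\,dt\ge0,\tag{10}
$$
where
$$
\mathcal H_u(t)=\int f_u(t,\theta)^*p(t)\,\mu_f(d\theta)+\int l_u(t,\theta)\,\mu_l(d\theta)=D_u\mathcal H(t,\bar X_t,\bar u(t),p(t)).
$$

Fix $w\in U_c$, and let $E$ be the progressive set on which $\langle\mathcal H_u,w-\bar u\rangle<0$. By convexity we may take
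$$
v=\mathbf 1_E\,\frac{w-\bar u}{1+|w-\bar u|}
$$
in (10). This shows that $E$ is null. Letting $w$ run through a countable dense subset of $U_c$ proves (5).

### Step 3. The process $q$

We use the martingale representation theorem [15, Chapter 6]: every $\xi\in L^2(\Omega,\mathcal F_T;H)$ equals $\mathbb E\xi+\int_0^T\zeta\,dW$ for some $\zeta\in\mathbb Q$. Consequently,
$$
N_t:=\{\xi\in L^2(\Omega,\mathcal F_T;H):\mathbb E_t\xi=0\}=\Big\{\int_t^T\zeta\,dW:\zeta\in\mathbb Q\Big\}.
$$

**Lemma.** *Let $\nu$ be a finite signed measure on $[0,T]$, and let $a$ be a progressive $H$-valued process with $\mathbb E\int|a|^2\,d|\nu|<\infty$. Put $G(t)=\int_{[t,T]}S(s-t)^*a(s)\,\nu(ds)$. There is $q\in\mathbb Q$ such that for every $t\in[0,T]$, almost surely,*
$$
G(t)-\mathbb E_tG(t)=\int_t^TS(r-t)^*q(r)\,dW(r).
$$

*Proof.* For $\sigma\in\mathbb Q$, put $Z^\sigma(s)=\int_0^sS(s-r)\sigma(r)\,dW(r)$. By the Itô isometry and dominated convergence, $s\mapsto Z^\sigma(s)$ is continuous in $L^2(\Omega;H)$, with norm at most $C\|\sigma\|_{\mathbb Q}$. Riesz's theorem gives $q\in\mathbb Q$ with
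$$
(q,\sigma)=\int\mathbb E\langle a(s),Z^\sigma(s)\rangle\,\nu(ds)\qquad\text{for all }\sigma\in\mathbb Q.
$$

Fix $t$ and $\xi=\int_t^T\zeta\,dW\in N_t$. Take $\sigma(r)=S(r-t)\zeta(r)$ for $r>t$, and $\sigma(r)=0$ otherwise. Then $Z^\sigma(s)=0$ for $s<t$. For $s\ge t$, the semigroup law gives $Z^\sigma(s)=S(s-t)\mathbb E_s\xi$. Hence
$$
\mathbb E\Big\langle\int_t^TS(r-t)^*q(r)\,dW(r),\xi\Big\rangle
=(q,\sigma)
=\int_{[t,T]}\mathbb E\langle a(s),S(s-t)\mathbb E_s\xi\rangle\,\nu(ds)
=\mathbb E\langle G(t),\xi\rangle.
$$
The first equality is the Itô isometry. The last holds because $a(s)$ is $\mathcal F_s$-measurable.

The stochastic integral on the left lies in $N_t$, so it is the orthogonal projection of $G(t)$ onto $N_t$. That projection is $G(t)-\mathbb E_tG(t)$. ∎

### Step 4. Equation (9) is the adjoint equation

For an arbitrary $p\in\mathbb H$, let $G_p(t)$ be the sum of the first two integrals in (4). In $(p,B\psi)$ and in the first term of $\Lambda(\psi)$, substitute $s=t+\theta$ for each fixed $\theta$. Since $V\psi$ is adapted and vanishes for $s\le0$, we obtain
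$$
(p,B\psi)+\Lambda(\psi)=\mathbb E\int_0^T\langle a_p(s),V\psi(s)\rangle\,ds+\mathbb E\int\langle Dh(\bar X(s)),V\psi(s)\rangle\,\mu_h(ds).
$$
Insert the definition of $V\psi$ and apply Fubini's theorem. The right side becomes
$$
\mathbb E\int_0^T\langle G_p(t),\psi(t)\rangle\,dt=\mathbb E\int_0^T\langle\mathbb E_tG_p(t),\psi(t)\rangle\,dt.
$$
All these integrals converge absolutely, by (3), (7) and Cauchy–Schwarz. Thus (9) is equivalent to
$$
p(t)=\mathbb E_tG_p(t)\qquad\mathbb P\otimes dt\text{-almost everywhere}.\tag{11}
$$

*Existence.* Take $p$ from Step 2, and choose $t\mapsto\mathbb E_tG_p(t)$ as its representative. This does not change $G_p$, so $p(t)=\mathbb E_tG_p(t)$ almost surely for every $t$. Apply the Lemma to $a=a_p$ with Lebesgue measure, and to $a=Dh(\bar X)$ with the part of $\mu_h$ in $[0,T]$. Let $q$ be the sum of the two resulting processes. Then
$$
G_p(t)-p(t)=\int_t^TS(r-t)^*q(r)\,dW(r),
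$$
which is (4).

*Uniqueness.* Applying $\mathbb E_t$ to (4) gives (11), hence (9). So $p$ is unique. Let $\hat q$ be the difference of two corresponding processes $q$. By the Itô isometry, for almost every $(\omega,r)$ we have $S(r-t)^*\hat q(r)=0$ for all rational $t\in[0,r)$. As $t\uparrow r$, the operators $S(r-t)^*$ tend weakly to $I$. Hence $\hat q=0$, and the Theorem is proved. ∎

## 4. The two corrections to the printed statement

This section is not used in the proof. In both examples, $T=2$, $d=1$, $K=U=U_c=\mathbb R$, $S\equiv I$, $g=0$, $x_0=0$, $\mu_f=\delta_0$ and $\mu_h=\delta_2$. Both satisfy Hypothesis 1 of [1]. We read the misprint $S(t-s)^*$ in the stochastic integral of the adjoint equation of [1] as $S(s-t)^*$.

### The running-cost term

The last integral in (2) is
$$
\int_{\Theta_s}D_xl\big(s-\theta,\bar X(s),\bar u(s-\theta)\big)\,\mu_l(d\theta).
$$
In its place, [1] prints $\int D_xl(s,\bar X(s+\theta),\bar u(s))\,\mu_l(d\theta)$. The two agree when $\mu_l=\delta_0$. The advanced time $s-\theta$ also appears in the later paper [2].

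**Example 1.** Let $H=\mathbb R$, $f=u$, $h=0$, $l=x+u^2/2$ and $\mu_l=\delta_{-1}$. Then
$$
J(u)=\mathbb E\int_0^2\Big[(1-t)^+u(t)+\tfrac12u(t)^2\Big]\,dt,
$$
so $\bar u(t)=-(1-t)^+$ is optimal. Since $U_c=\mathbb R$, inequality (5) forces $p(t)=(1-t)^+$. This is the solution of (4). The printed equation gives $p(t)=2-t$, which violates (5).

### The moment bound

Proposition 1 of [1] asserts that $\sup_t|X(t)|$ has moments of all orders, and the adjoint estimates of [1] rely on this. Condition (M) is a special case of that assertion. Our Theorem therefore applies whenever the assertion is true.

Here are sufficient conditions for (M). Under (A2), the stochastic convolution in (1) has a continuous version whose supremum norm $\eta$ has moments of all orders [14, Proposition 3.2]. Gronwall's lemma applied to (1) gives
$$
\sup_t|\bar X(t)|\le C\Big(1+\eta+\int_0^T|f(t,0,\bar u(t))|\,dt\Big).
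$$
By (A3), $|f(t,0,u)|\le C(1+|u|)$. So (M) holds if $f(t,0,u)$ is bounded, or if $\int_0^T|\bar u(t)|\,dt\in L^{2m}(\Omega)$. The latter is automatic when $m=1$ or $U_c$ is bounded.

In general, (M) can neither be dropped nor replaced by a lower moment.

**Example 2.** Let $H=\mathbb R^2$, $f=(u,0)$, $l=0$ and $h(x)=x_1^2x_2$, so that $m=2$. The second coordinate of every state vanishes. Hence $J\equiv0$, and every admissible control is optimal.

Choose an $\mathcal F_1$-measurable $\xi$ that lies in $L^r$ for all $r<4$ but not in $L^4$. Put $\bar u=\xi\mathbf 1_{(1,2]}$. Then $\sup_t|\bar X(t)|=|\xi|$, and the adjoint equation, printed or corrected, reads
$$
p(t)+\int_t^2q\,dW=(0,\xi^2).
$$
Since $\xi^2\notin L^2(\Omega)$, it has no solution in $\mathbb H\times\mathbb Q$.
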